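\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\gp}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dft}{def}

\begin{document}

\title{A grid of Garside shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine the cone types of a Coxeter group by allowing up to $n$ cancellations. We show that the resulting parts have smallest elements, and that these form a finite Garside shadow. The case $n=0$ is a theorem of Przytycki and Yau. These shadows give the minimal automata for the words of bounded defect. For simply laced groups we extend them to a two-parameter family of Garside shadows, running from the cone type gates to the $n$-low elements. We show that this extension fails for general Coxeter groups.
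\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite and nonempty, and $m_{st}$ is the order of $st$ for $s,t\in S$. We write $\ell$ for the word length and $X^1$ for the Cayley graph, whose edges join $g$ to $gs$. A \emph{wall} is the set of points of $X^1$ fixed by a reflection. Let $\Phi(g)$ be the set of the $\ell(g)$ walls that separate $g$ from $\id$. The \emph{weak order} is given by $p\preceq g$ if $\Phi(p)\subseteq\Phi(g)$, and in that case $p^{-1}g$ is a \emph{suffix} of $g$. Any two elements have a meet $g\wedge g'$. They have a join $g\vee g'$ as soon as they have a common upper bound.

A \emph{Garside shadow} \cite{DH} is a subset of $W$ that contains $S$ and is closed under suffixes and under the joins that exist. A finite Garside shadow yields a finite Garside family in the Artin--Tits monoid \cite{DDH}, an automaton for the reduced words \cite{HNW}, and a biautomatic structure on $W$ \cite{DS}.

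Przytycki and Yau \cite{PrY} considered two partitions of $W$, into Shi parts and into cone type parts. They proved that in both the smallest elements of the parts form a Garside shadow. On the Shi side more is known. Call a wall \emph{$n$-elementary} if at most $n$ other walls separate it from $\id$. The $n$-elementary walls cut $W$ into \emph{$n$-Shi parts}. Dyer, Fishel, Hohlweg and Mark \cite[Thm~1.1]{DFHM} showed that each of these has a unique shortest element, and that these elements form the set $L_n$ of $n$-low elements. This set is a finite Garside shadow by a theorem of Dyer \cite[Cor~1.7]{Dy}. We first prove a counterpart on the cone type side, and then connect the two sides.

\medskip

\noindent\textbf{Higher cone type parts.} For an integer $n\geq 0$, let
\[T_n(g)=\{h\in W \mid \ell(gh)\geq \ell(g)+\ell(h)-2n\}.\]
Thus $T_0(g)$ is the cone type of $g$. We put $g$ and $g'$ in the same \emph{$n$-cone type part} if $T_j(g^{-1})=T_j(g'^{-1})$ for $j=0,\ldots,n$. For elements of length greater than $n$ the equality for $j=n$ implies the others, see Remark~\ref{rem:single}.

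\begin{thm}\label{thm:gate}
Every $n$-cone type part of every Coxeter group is convex and has a smallest element in the weak order.
\end{thm}

For $n=0$ this is due to Parkinson and Yau \cite{PaY}, with another proof in \cite[Thm~1.3]{PrY}. Denote by $\mu_n(g)$ the smallest element of the $n$-cone type part of $g$, and put $\Gamma_n=\mu_n(W)$.

\begin{thm}\label{thm:shadow}
For every $n\geq 0$, the set $\Gamma_n$ is a finite Garside shadow. Moreover, $\mu_n(g\vee g')=\mu_n(g)\vee\mu_n(g')$ for all $g,g'\in W$ that have a join.
\end{thm}

The first assertion for $n=0$ was conjectured in \cite{PaY} and proved in \cite[Thm~1.4]{PrY}. It implies that $\Gamma_0$ is the smallest Garside shadow and that this shadow gives the minimal automaton for the reduced words, as Hohlweg, Nadeau and Williams had conjectured \cite[Conj~1]{HNW}. Both consequences extend to all $n$. Put $\Gamma_{-1}=\{\id\}$.

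\begin{thm}\label{thm:smallest}
For every $n\geq 0$, the set $\Gamma_n$ is the smallest Garside shadow containing $S\Gamma_{n-1}=\{sg \mid s\in S,\ g\in\Gamma_{n-1}\}$.
\end{thm}

The \emph{defect} of a word $v$ over $S$ representing $\bar v\in W$ is $\dft(v)=\frac12(|v|-\ell(\bar v))$. The words of defect at most $n$ are the labels of the $(1,2n)$-quasi-geodesic edge-paths.

\begin{cor}\label{cor:automaton}
The states of the minimal automaton recognising the words of defect at most $n$ are indexed by $\Gamma_0\sqcup\Gamma_1\sqcup\cdots\sqcup\Gamma_n$ (we omit the dead state).
\end{cor}

\noindent\textbf{Intermediate parts.} For a finite nonempty set $H\subseteq W$, let $\Phi(H)=\bigcap_{h\in H}\Phi(h)$ and $\gp gH=|\Phi(g)\cap\Phi(H)|$. For a single element this is the Gromov product
\begin{equation}\label{eq:gromov}
\gp gh=\tfrac12\bigl(\ell(g)+\ell(h)-\ell(g^{-1}h)\bigr).
\end{equation}
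Let $k\in\{1,2,\ldots,\infty\}$. We put $g$ and $g'$ in the same \emph{$(k,n)$-part} if
\[\min\{\gp gH,n+1\}=\min\{\gp{g'}H,n+1\}\]
for all finite nonempty $H$ with $|H|\leq k$. By \eqref{eq:gromov}, the $(1,n)$-parts are the $n$-cone type parts. At the other end, the $(\infty,n)$-parts are the $n$-Shi parts (Lemma~\ref{lem:Shi}). So the pair of \cite{PrY} sits at $(1,0)$ and $(\infty,0)$. We call $W$ \emph{simply laced} if $m_{st}\in\{2,3,\infty\}$ for all $s\neq t$.

\begin{thm}\label{thm:grid}
Let $W$ be simply laced. For all $k$ and $n$, every $(k,n)$-part is convex and has a smallest element. These elements form a finite Garside shadow $\Gamma_{k,n}$, and the map sending each element to the smallest element of its part preserves joins.
\end{thm}

This gives chains of Garside shadows $\Gamma_n=\Gamma_{1,n}\subseteq\Gamma_{2,n}\subseteq\cdots\subseteq\Gamma_{\infty,n}=L_n$. Any two members of the family $\Gamma_{k,n}$ differ in some simply laced group (Example~\ref{exa:distinct}). Since $k=1$ and $k=\infty$ give Garside shadows in all Coxeter groups, one might expect the same for every $k$. This is false.

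\begin{thm}\label{thm:counter}
For every $n\geq1$ there is a Coxeter group, with one label $m_{st}=4$ and all other labels in $\{2,3,\infty\}$, in which the set of minimal elements of the $(2,n)$-parts is not closed under joins.
\end{thm}

For groups that are not simply laced, we leave open the cases $3\leq k<\infty$ and $(k,n)=(2,0)$.

\medskip

Section~\ref{sec:depth} introduces the depth of an edge and compares the depths of the edges of a rank two residue. This comparison plays the role that bipodality has in \cite{PrY}. In Section~\ref{sec:smallest} we deduce Theorems~\ref{thm:gate}, \ref{thm:shadow} and~\ref{thm:grid}. Theorem~\ref{thm:smallest} and Corollary~\ref{cor:automaton} are proved in Section~\ref{sec:cone}, and Theorem~\ref{thm:counter} in Section~\ref{sec:inter}.

\section{Depth}\label{sec:depth}

We use the following standard facts, see \cite[Ch.~1--4]{BB}. The group $W$ acts on the real vector space with basis $(\alpha_s)_{s\in S}$, preserving the symmetric form $\alpha_s\cdot\alpha_t=-\cos(\pi/m_{st})$. We identify the walls with the positive roots $\alpha\in\Phi^+$, and write $r_\alpha$ for the reflection $v\mapsto v-2(v\cdot\alpha)\alpha$. Then
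\[\Phi(g)=\{\alpha\in\Phi^+\mid g^{-1}\alpha<0\}=\{\alpha\in\Phi^+\mid \ell(r_\alpha g)<\ell(g)\}.\]
In particular, $\Phi(g)$ contains every root that is a nonnegative combination of its elements. If $\ell(gh)=\ell(g)+\ell(h)$, then $\Phi(gh)=\Phi(g)\sqcup g\Phi(h)$. Each $s\in S$ permutes $\Phi^+\setminus\{\alpha_s\}$.

We write edges of $X^1$ as $e=(p,g)$ with $p\prec g$. The \emph{root} of $e$ is the root $\beta$ with $\Phi(g)=\Phi(p)\sqcup\{\beta\}$. It satisfies $g=r_\beta p$.

By a \emph{residue} we mean a coset $R=b\langle s,t\rangle$ with $s\neq t$ and $m_{st}<\infty$. It spans a $2m_{st}$-gon in $X^1$. It has a smallest element, its \emph{bottom}, which we take to be $b$, and a largest element $c$, its \emph{top}. We have $c=bs\vee bt$ and $b=cs\wedge ct$. Two edges descending from a vertex lie in a residue with that vertex as the top. Two edges ascending from a vertex lie in a residue with that vertex as the bottom, provided that their upper endpoints have a common upper bound.

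A positive root $\beta$ \emph{dominates} a positive root $\delta$ if every $\Phi(g)$ containing $\beta$ contains~$\delta$. In these terms, $\beta$ is $n$-elementary if it dominates at most $n$ positive roots other than itself. We need two results on dominance.
\begin{enumerate}[(D1)]
\item If $\beta,\delta\in\Phi^+$ and $\beta\cdot\delta\geq1$, then one of them dominates the other \cite[Lem~2.3]{BH}.
\item For each $n$ there are finitely many $n$-elementary roots \cite[Cor~3.9]{Fu}.
\end{enumerate}

Fix $k$ and $n$, and write $g\sim g'$ if $g$ and $g'$ lie in the same $(k,n)$-part.

\begin{lemma}\label{lem:convex}
The $(k,n)$-parts are convex: if $g\sim g'$ and $f$ lies on a geodesic from $g$ to $g'$, then $f\sim g$.
\end{lemma}

\begin{proof}
Let $|H|\leq k$ and $h\in H$. Replacing $h$ by the consecutive vertices of a geodesic from $\id$ to $h$, we obtain sets $H_0,\ldots,H_l=H$. Here $\Phi(H_0)=\emptyset$, and $\Phi(H_j)$ is obtained from $\Phi(H_{j-1})$ by adding at most one root. Let $i$ be the first index with $\gp g{H_i}=n+1$, or $i=l$ if there is none.

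For $j\leq i$ we have $\gp g{H_j}=\gp{g'}{H_j}$, since $g\sim g'$ and both sequences increase from $0$ in steps of at most one. Hence each root added up to step $i$ lies in both or in neither of $\Phi(g),\Phi(g')$. Since $\Phi(g)\cap\Phi(g')\subseteq\Phi(f)\subseteq\Phi(g)\cup\Phi(g')$, we get $\gp f{H_i}=\gp g{H_i}$. So $\gp fH$ and $\gp gH$ are either equal or both greater than~$n$.
\end{proof}

\begin{defin}
A finite nonempty set $H\subseteq W$ is \emph{admissible} for $\beta\in\Phi^+$ if $|H|\leq k$ and $\beta\in\Phi(H)$. The \emph{depth} of an edge $e=(p,g)$ with root $\beta$ is
\[d_k(e)=\min\{\gp pH \mid H\text{ is admissible for }\beta\}.\]
\end{defin}

The condition $d_1(e)=0$ says that $\beta$ is a boundary root of the cone type of $g^{-1}$ in the sense of \cite{PaY}. The elements realising it are the witnesses studied in \cite{Yau}.

\begin{rem}\label{rem:depth}
The difference $\gp gH-\gp pH$ is $1$ if $\beta\in\Phi(H)$ and $0$ otherwise. Therefore $p\sim g$ if and only if $d_k(e)>n$. By Lemma~\ref{lem:convex}, an element $g$ is minimal in its part if and only if every edge $(p,g)$ has depth at most $n$.
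\end{rem}

\begin{lemma}\label{lem:Shi}
The $(\infty,n)$-parts are the $n$-Shi parts. For every $k$ there are finitely many $(k,n)$-parts.
\end{lemma}

\begin{proof}
Let $e=(p,g)$ have root $\beta$, and let $k=\infty$. Every root $\delta\neq\beta$ dominated by $\beta$ lies in $\Phi(p)\cap\Phi(H)$ for all admissible $H$. Each other root of $\Phi(p)$ can be excluded by adding one element to $H$. So $d_\infty(e)\leq n$ exactly when $\beta$ is $n$-elementary, and the first assertion follows from Lemma~\ref{lem:convex} and Remark~\ref{rem:depth}. The second follows from (D2), since each $(k,n)$-part is a union of $(\infty,n)$-parts.
\end{proof}

The next result says that in computing the depth we may ignore all the walls that do not separate $\id$ from $r_\beta$. It is motivated by Reading's cutting of hyperplanes into shards, see \cite{Re}.

\begin{prop}\label{prop:cut}
Let $e=(p,g)$ be an edge with root $\beta$, and let $r=r_\beta$. Then $d_k(e)$ is the minimum of
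\[\nu(H)=|\Phi(p)\cap\Phi(r)\cap\Phi(H)|\]
over the sets $H$ admissible for $\beta$.
\end{prop}

\begin{proof}
Among the admissible sets minimising $\nu$, choose $H$ with the least $\sum_{h\in H}\ell(h)$. It is enough to show that the set $Y=(\Phi(p)\cap\Phi(H))\setminus\Phi(r)$ is empty.

A geodesic from $\id$ to $x\in H$ contains an edge with root $\beta$. Replacing $x$ by the upper endpoint of that edge does not increase $\nu$, so $x$ is that endpoint. Thus for every $x\in H\cup\{p\}$ the sets $\Phi(x)$ and $\Phi(rx)$ differ only in $\beta$. Let $\hgt$ be the sum of the coordinates in the basis $(\alpha_s)$, and consider the linear functionals
\[f_x(v)=-\hgt(x^{-1}v)-\hgt(x^{-1}rv),\qquad x\in H\cup\{p\}.\]
They are $r$-invariant and vanish on $\beta$. For $\delta\in\Phi^+\setminus\{\beta\}$ we have $f_x(\delta)>0$ if $\delta\in\Phi(x)$, and $f_x(\delta)<0$ otherwise. So $Y$ consists of the roots in $\Phi^+\setminus\Phi(r)$ on which all the $f_x$ are positive. As $r$ permutes $\Phi^+\setminus\Phi(r)$, we obtain $rY=Y$.

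Suppose that $Y\neq\emptyset$. Fix $h\in H$, and choose $\alpha\in Y$ minimising the ratio $f_h(\alpha)/f_p(\alpha)$. Replacing $\alpha$ by $r\alpha$ if needed, we have $\alpha\cdot\beta\leq0$. Let $q=r_\alpha$ and $H'=(H\setminus\{h\})\cup\{qh\}$. The root $q\beta$ is a nonnegative combination of $\alpha,\beta\in\Phi(h)$, so $h^{-1}q\beta<0$, and $H'$ is admissible for $\beta$. Moreover $\ell(qh)<\ell(h)$. We will reach a contradiction by proving $\nu(H')\leq\nu(H)$.

Let $C$ be the set of roots of $\Phi(p)\cap\Phi(r)$ that lie in $\Phi(x)$ for all $x\in H\setminus\{h\}$. Then $\nu(H)=|C\cap\Phi(h)|$ and $\nu(H')=|C\cap\Phi(qh)|$. Take $\delta\in C$ lying in $\Phi(qh)\setminus\Phi(h)$, and write $q\delta=\delta+a\alpha$. The roots $h^{-1}q\delta$ and $h^{-1}\alpha$ are negative and $h^{-1}\delta$ is positive, so $a>0$. It follows that $q\delta$ is positive, lies in $\Phi(h)\setminus\Phi(qh)$, and lies in $\Phi(x)$ for all the other $x\in H\cup\{p\}$. Since $f_h(\delta)<0<f_p(\delta)$, we have
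\[\frac{f_h(q\delta)}{f_p(q\delta)}=\frac{f_h(\delta)+af_h(\alpha)}{f_p(\delta)+af_p(\alpha)}<\frac{f_h(\alpha)}{f_p(\alpha)}.\]
Hence $q\delta\notin Y$, which forces $q\delta\in\Phi(r)$, and so $q\delta\in C$. Thus $q$ embeds the set $C\cap(\Phi(qh)\setminus\Phi(h))$ in $C\cap(\Phi(h)\setminus\Phi(qh))$, and $\nu(H')\leq\nu(H)$.
\end{proof}

\begin{prop}\label{prop:residue}
Let $R=b\langle s,t\rangle$ be a residue with bottom $b$ and top $c$. Let $e=(b,bs)$, and let $\bar e$ be the opposite edge of $R$.
\begin{enumerate}[(i)]
\item We have $d_k(\bar e)=d_k(e)$.
\item Suppose that $k=1$ or that $W$ is simply laced. Then $d_k(e')\geq d_k(e)$ for every edge $e'$ of $R$ containing neither $b$ nor $c$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\beta=b\alpha_s$, $\alpha=b\alpha_t$, $r=r_\beta$ and $q=r_\alpha$. Let $\Psi$ be the set of the roots of the edges of $R$. It is the image under $b$ of the set of positive roots of $\langle s,t\rangle$.

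(i) The edge $\bar e=(rc,c)$ has root $\beta$, and $\Phi(rc)=\Phi(b)\sqcup(\Psi\setminus\{\beta\})$. The set $\Psi\setminus\{\beta\}$ is permuted by $r$, so it is disjoint from $\Phi(r)$. Hence $\Phi(rc)\cap\Phi(r)=\Phi(b)\cap\Phi(r)$, and Proposition~\ref{prop:cut} applies.

(ii) The root $\gamma$ of $e'$ lies in $\Psi\setminus\{\alpha,\beta\}$, so it is a positive combination of $\alpha$ and~$\beta$. The lower endpoint of $e'$ is above $b$. It therefore suffices to prove $d_k(e)\leq\gp bH$ for each $H$ admissible for $\gamma$.

Assume first that $k=1$, and let $H=\{h\}$. If $\beta\in\Phi(h)$, there is nothing to prove. Otherwise $\alpha\in\Phi(h)$. In the angular order on $\Psi$ the root $q\beta$ is next to $\alpha$, so it is a nonnegative combination of $\alpha$ and $\gamma$. Thus $q\beta\in\Phi(h)$, which gives $\beta\in\Phi(qh)$. Furthermore,
\[\ell(qh)\leq\ell(h)-1,\qquad \ell(b^{-1}qh)=\ell(tb^{-1}h)\geq\ell(b^{-1}h)-1.\]
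By \eqref{eq:gromov}, we conclude that $d_1(e)\leq\gp b{qh}\leq\gp bh$.

Now assume that $W$ is simply laced. Then $m_{st}=3$ and $\gamma=\alpha+\beta=q\beta$, so $qH$ is admissible for $\beta$. By Proposition~\ref{prop:cut}, it is enough to find an injection
\[\Phi(b)\cap\Phi(r)\cap\Phi(qH)\longrightarrow\Phi(b)\cap\Phi(H).\]
We send $\delta$ to $q\delta$ if $\delta\notin\Phi(q)$, and to $\delta$ if $\delta\in\Phi(q)$. This rule is injective, since $q$ permutes $\Phi^+\setminus\Phi(q)$. Let us check that its values lie in $\Phi(b)\cap\Phi(H)$.

If $\delta\notin\Phi(q)$, then the positive root $q\delta$ lies in $\Phi(H)$ and in $\Phi(qb)=\Phi(b)\sqcup\{\alpha\}$. It differs from $\alpha$ because $\delta>0$. If $\delta\in\Phi(q)$, then both $q\delta$ and $r\delta$ are negative, so $\delta\cdot\alpha$ and $\delta\cdot\beta$ are positive. In a simply laced group all products of roots lie in $\frac12\mathbb Z$, and hence $\delta\cdot\gamma\geq1$. The root $\delta$ does not dominate $\gamma$, because $\Phi(b)$ contains $\delta$ but not $\gamma$. By (D1), $\gamma$ dominates $\delta$, and so $\delta\in\Phi(H)$.
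\end{proof}

Together with Remark~\ref{rem:depth}, this gives the following.

\begin{cor}\label{cor:halves}
Suppose that $k=1$ or that $W$ is simply laced. In the notation of Proposition~\ref{prop:residue}, assume that the endpoints of $e$, or those of $\bar e$, are equivalent. Then each of the two halves into which the wall $b\alpha_t$ cuts $R$ lies in a single $(k,n)$-part.
\end{cor}

\section{Smallest elements}\label{sec:smallest}

In this section we assume that $k=1$ or that $W$ is simply laced. We pass from residues to all of $W$ by the usual argument for congruences of polygonal lattices, see \cite[\S9-6]{Re} and, for semilattices, \cite[\S2.6]{RT}.

\begin{lemma}\label{lem:congruence}
Let $u\preceq v$ with $u\sim v$.
\begin{enumerate}[(i)]
\item If $y\preceq v$, then $y\wedge u\sim y$.
\item If $u\preceq y$, and $y,v\preceq w$ for some $w\in W$, then $y\vee v\sim y$.
\end{enumerate}
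\end{lemma}

\begin{proof}
(i) We use induction on $\ell(v)$. The cases $u=v$ and $y=v$ are clear. Otherwise choose edges $(v_1,v)$ and $(v_2,v)$ with $u\preceq v_1$ and $y\preceq v_2$. By Lemma~\ref{lem:convex}, we have $u\sim v_1\sim v$. If $v_1=v_2$, we apply the inductive hypothesis to $u\preceq v_1$. If not, the two edges lie in a residue with top $v$ and bottom $b=v_1\wedge v_2$, and Corollary~\ref{cor:halves} gives $b\sim v_2$. The inductive hypothesis, applied to $b\preceq v_2$ and then to $u\preceq v_1$, yields
\[y\sim y\wedge b=y\wedge v_1\sim y\wedge u.\]

(ii) We fix $w$ and use induction on $\ell(w)-\ell(u)$. The cases $v=u$ and $y=u$ are clear. Otherwise choose edges $(u,u_1)$ and $(u,u_2)$ with $u_1\preceq v$ and $u_2\preceq y$. Again $u\sim u_1\sim v$. If $u_1=u_2$, we apply the inductive hypothesis to $u_1\preceq v$. If not, the two edges lie in a residue with bottom $u$ and top $c=u_1\vee u_2\preceq w$, and Corollary~\ref{cor:halves} gives $u_2\sim c$. The inductive hypothesis, applied to $u_2\preceq c$ and then to $u_1\preceq v$, yields
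\[y\sim y\vee c=y\vee u_1\sim y\vee v.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:translate}
Let $e=(p,g)$ be an edge and let $s\in S$ satisfy $\ell(sg)>\ell(g)$. Then the edge $se=(sp,sg)$ satisfies $d_k(e)\leq d_k(se)\leq d_k(e)+1$.
\end{lemma}

\begin{proof}
The root $\beta$ of $e$ differs from $\alpha_s$, the root of $se$ is $s\beta$, and $\Phi(sp)=\{\alpha_s\}\sqcup s\Phi(p)$. For $\delta\in\Phi^+\setminus\{\alpha_s\}$, we have $\delta\in\Phi(H)$ if and only if $s\delta\in\Phi(sH)$. So $H$ is admissible for $\beta$ exactly when $sH$ is admissible for $s\beta$, and $\gp{sp}{sH}-\gp pH\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gate}, \ref{thm:shadow} and~\ref{thm:grid}]
The parts are convex by Lemma~\ref{lem:convex}, and there are finitely many of them by Lemma~\ref{lem:Shi}. We claim that
\begin{equation}\label{eq:meet}
u\sim v\quad\text{implies}\quad g\wedge u\sim g\wedge v\quad\text{for all }g\in W.
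\end{equation}
By convexity we can assume that $(u,v)$ is an edge, and then \eqref{eq:meet} is Lemma~\ref{lem:congruence}(i) for $y=g\wedge v$. Taking $g=u$, we see that each part is closed under meets. Hence a shortest element of a part is its smallest element. Let $\mu(g)$ be the smallest element of the part of $g$, and let $\Gamma=\mu(W)$.

If $g\preceq h$, then $g=g\wedge h\sim g\wedge\mu(h)$ by \eqref{eq:meet}, and so $\mu(g)\preceq\mu(h)$. Now let $w=g\vee g'$. Then $y=\mu(g)\vee\mu(g')$ exists and $y\preceq\mu(w)$. Applying Lemma~\ref{lem:congruence}(ii) to $\mu(g)\preceq g$ and then to $\mu(g')\preceq g'$, we get
\[y\sim y\vee g\sim y\vee g\vee g'=w.\]
Therefore $y=\mu(w)$. So $\mu$ preserves joins, and in particular $\Gamma$ is closed under joins.

For the other axioms of a Garside shadow we use the description of $\Gamma$ in Remark~\ref{rem:depth}. The edges at $\id$ have depth $0$, so $S\subseteq\Gamma$. Suppose that $sg\in\Gamma$, where $s\in S$ and $\ell(sg)>\ell(g)$. For every edge $e=(p,g)$, Lemma~\ref{lem:translate} gives $d_k(e)\leq d_k(se)\leq n$. Thus $g\in\Gamma$, and $\Gamma$ is closed under suffixes.
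\end{proof}

\section{Higher cone type parts}\label{sec:cone}

Here $k=1$ and $W$ is arbitrary. The first case of the induction below follows the construction of an automaton from a Garside shadow in \cite{HNW}.

\begin{proof}[Proof of Theorem~\ref{thm:smallest}]
We first check that $S\Gamma_{n-1}\subseteq\Gamma_n$. For $n=0$ this says that $S\subseteq\Gamma_0$. Let $n\geq1$, $s\in S$ and $g\in\Gamma_{n-1}$. If $\ell(sg)<\ell(g)$, then $sg$ is a suffix of $g$, and so $sg\in\Gamma_{n-1}\subseteq\Gamma_n$. Otherwise, an edge descending from $sg$ either has root $\alpha_s$ or has the form $se$ with $e=(p,g)$. In the first case its depth is $0$, as $H=\{s\}$ shows. In the second case its depth is at most $n$ by Lemma~\ref{lem:translate}. Hence $sg\in\Gamma_n$.

Now let $B$ be a Garside shadow containing $S\Gamma_{n-1}$. Write $g\approx g'$ if the same elements of $B$ lie below $g$ and below $g'$. We claim that for all such pairs
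\[\min\{\gp gh,n+1\}=\min\{\gp{g'}h,n+1\}\quad\text{for every }h\in W.\]
We use induction on $\ell(h)$, the case $h=\id$ being trivial. Choose $s\in S$ with $s\preceq h$. Since $s\in B$, it lies below both or neither of $g,g'$.

Suppose that $s$ lies below neither. By \eqref{eq:gromov}, we have $\gp gh=\gp{sg}{sh}$, and likewise for $g'$. So it is enough to show that $sg\approx sg'$. Let $b\in B$ with $b\preceq sg$. Then $b\vee s\preceq sg$, and so the suffix $s(b\vee s)$ is an element of $B$ below $g$. It thus lies below~$g'$, which gives $b\preceq b\vee s\preceq sg'$. By symmetry, $sg\approx sg'$.

Suppose that $s$ lies below both. Then $\gp gh=1+\gp{sg}{sh}$, and likewise for $g'$. This settles the case $n=0$. For $n\geq1$ it is enough to show that $\mu_{n-1}(sg)=\mu_{n-1}(sg')$. Let $b=\mu_{n-1}(sg)$. Then $sb\in B$ and $s\preceq sb\preceq g$. Hence $sb\preceq g'$, and so $b\preceq sg'$. As $\mu_{n-1}$ preserves the order, we get $b\preceq\mu_{n-1}(sg')$. Equality follows by symmetry, and the claim is proved.

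Finally, let $g\in\Gamma_n$, and let $b\in B$ be the join of all the elements of $B$ below $g$. Then $b\preceq g$ and $b\approx g$. By the claim, $b$ lies in the $n$-cone type part of $g$. Therefore $g=b\in B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:automaton}]
By the Myhill--Nerode theorem, the states are the distinct nonempty sets $F(v)=\{w\mid\dft(vw)\leq n\}$, where $v$ and $w$ are words over $S$. By~\eqref{eq:gromov},
\[\dft(vw)=\dft(v)+\dft(w)+\gp{\bar v^{-1}}{\bar w}.\]
Put $j=n-\dft(v)$ and $g=\bar v^{-1}$. Then $F(v)=\{w\mid\dft(w)\leq j-\gp g{\bar w}\}$, and this set is nonempty exactly when $j\geq0$. Appending copies of $ss$ to a reduced word, we see that every element of $W$ is represented by words of every defect. Consequently, knowing $F(v)$ is the same as knowing the function $h\mapsto\max\{j-\gp gh,-1\}$. Its value at $\id$ is $j$, so it determines, and is determined by, the pair $(j,\mu_j(g))$. For the same reason, all the pairs with $0\leq j\leq n$ occur.
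\end{proof}

\begin{rem}\label{rem:single}
If $\ell(g),\ell(g')>n$ and $T_n(g^{-1})=T_n(g'^{-1})$, then $g$ and $g'$ lie in the same $n$-cone type part. Otherwise, up to symmetry, there is $h$ with $\gp gh<\gp{g'}h\leq n$. Move $h$ to $g'$ along a geodesic. Each step adds to $\Phi(h)$ a root of $\Phi(g')$ or removes a root outside $\Phi(g')$, so the inequality $\gp gh<\gp{g'}h$ persists. At some step $\gp{g'}h=n+1$, and then $h\in T_n(g^{-1})\setminus T_n(g'^{-1})$, a contradiction.
\end{rem}

\section{Intermediate parts}\label{sec:inter}

To compute depths, it is convenient to move the edge to the identity. We say that $H$ \emph{covers} the roots in $\bigcup_{h\in H}\Phi(h)$.

\begin{lemma}\label{lem:cover}
The depth of an edge $(p,ps)$ is the least number of roots of $\Phi(p^{-1})$ left uncovered by a set admissible for $\alpha_s$.
\end{lemma}

\begin{proof}
A set $H$ is admissible for $\alpha_s$ if and only if $pH$ is admissible for the root $p\alpha_s$ of the edge. The map $\delta\mapsto-p^{-1}\delta$ is a bijection from $\Phi(p)$ to $\Phi(p^{-1})$, and $\delta\in\Phi(ph)$ if and only if $-p^{-1}\delta\notin\Phi(h)$.
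\end{proof}

\begin{exa}\label{exa:distinct}
Let $k<\infty$. Let $S$ consist of $s$ and of pairwise commuting generators $t_1,\ldots,t_{3k},z_1,\ldots,z_n$, with $m_{st_i}=3$ and $m_{sz_i}=\infty$. Let $p$ be the product of all the $t_i$ and $z_i$. The only edge descending from $ps$ is $e=(p,ps)$. A set of simple roots lies in some $\Phi(h)$ exactly when the corresponding generators generate a finite group. So a set $\Phi(h)$ containing $\alpha_s$ contains no $\alpha_{z_i}$ and at most three of the $\alpha_{t_i}$, and any three can occur. By Lemma~\ref{lem:cover},
\[d_{k'}(e)=n+3\max\{k-k',0\}.\]
Thus $ps\in\Gamma_{k,n}\subseteq\Gamma_{\infty,n}$, while $ps\notin\Gamma_{k',n'}$ if $n'<n$, or if $n'=n$ and $k'<k$.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take the Coxeter diagram of Figure~\ref{fig:diagram}. Add generators $z_1,\ldots,z_{n-1}$ with $m_{sz_i}=\infty$, each commuting with all the generators other than $s$.

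\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw (0,0)--(-1,0.6)--(-1,-0.6)--(0,0)--(6,0);
\foreach \x/\y in {-1/0.6,-1/-0.6,0/0,1/0,2/0,3/0,4/0,5/0,6/0} \fill (\x,\y) circle (2pt);
\node[left] at (-1,0.6) {$a_1$};
\node[left] at (-1,-0.6) {$a_2$};
\node at (0,-0.35) {$s$};
\node at (1,-0.35) {$t$};
\node[above] at (0.5,0) {$4$};
\foreach \i in {1,...,5} \node at (\i+1,-0.35) {$u_{\i}$};
\end{tikzpicture}
\caption{The group of Theorem~\ref{thm:counter} for $n=1$}
\label{fig:diagram}
\end{figure}

The subgroup $W'$ generated by $S\setminus\{s\}$ is finite, of type $A_1^{n-1}\times A_2\times A_6$. Put
\[x=z_1\cdots z_{n-1}\cdot a_1a_2a_1\cdot u_1u_2u_3u_4u_5\,t\,u_1u_2u_3u_4\in W'.\]
Write $\eta_j=\alpha_{a_j}$, $\epsilon_i=\alpha_{u_1}+\cdots+\alpha_{u_i}$ and $\theta_i=\alpha_t+\epsilon_i$, with $\theta_0=\alpha_t$. Then
\[\Phi(x)=\{\alpha_{z_1},\ldots,\alpha_{z_{n-1}}\}\cup\{\eta_1,\eta_2,\eta_1+\eta_2\}\cup\{\epsilon_i,\theta_i\mid 1\leq i\leq5\}.\]
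This set contains neither $\alpha_s$ nor $\alpha_t$, so $b=x^{-1}$ is the bottom of the residue $b\langle s,t\rangle$. The top $c$ of this residue is the join of $bt$ and $bst$. Using Remark~\ref{rem:depth} and Lemma~\ref{lem:cover}, we will show that $bt$ and $bst$ are minimal in their $(2,n)$-parts, while $c$ is not.

\smallskip
\noindent\emph{The element $bt$.} All the edges descending from $bt$ lie in $W'$. They have depth $0$, since the longest element of $W'$ covers all the positive roots of $W'$.

\smallskip
\noindent\emph{The element $bst$.} For $y\in S\setminus\{t\}$, the root $st\alpha_y$ is positive, and it either involves $\alpha_s$ or equals $\alpha_{u_i}$ with $i\geq2$. So it is not in $\Phi(x)$, and $bst\alpha_y>0$. Hence $(bs,bst)$ is the only edge descending from $bst$. We need a pair of elements, admissible for $\alpha_t$, that covers all but at most $n$ roots of $\Phi(sx)=\{\alpha_s\}\sqcup s\Phi(x)$.

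Let $(\xi;\lambda_1,\ldots,\lambda_5)$ be either $(s\eta_1;s\epsilon_1,\ldots,s\epsilon_5)$ or $(s\eta_2;s\theta_1,\ldots,s\theta_5)$. Here $s\eta_j=\eta_j+\alpha_s$, $s\epsilon_i=\epsilon_i$ and $s\theta_i=\theta_i+\sqrt2\alpha_s$. In both cases
\[\xi\cdot\alpha_t=-\tfrac1{\sqrt2},\qquad \lambda_i\cdot\alpha_t=-\tfrac12,\qquad \xi\cdot\lambda_i=0,\qquad \lambda_i\cdot\lambda_j=\tfrac12\quad(i\neq j).\]
It follows that the seven roots
\[\xi,\qquad \xi_0=t\xi=\xi+\sqrt2\alpha_t,\qquad \xi_i=r_{\lambda_i}\xi_0=\xi_0+\sqrt2\lambda_i\quad(1\leq i\leq5)\]
are pairwise orthogonal. The product $w$ of their reflections is an involution acting as $-1$ on their span. So $\Phi(w)$ contains $\alpha_t$, $\xi$ and all the $\lambda_i$. In the second case it also contains $\alpha_s$. Indeed, $\xi_5$ is the only one of the seven roots involving $\alpha_{u_5}$, and $\alpha_s\cdot\xi_5=\frac12$, so the coefficient of $\alpha_{u_5}$ in $w\alpha_s$ is $-\sqrt2$. The two elements $w$ thus cover $\Phi(sx)$, except possibly for the $n$ roots $s\alpha_{z_i}$ and $s(\eta_1+\eta_2)$.

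\smallskip
\noindent\emph{The element $c$.} By Proposition~\ref{prop:residue}(i), it suffices to prove that $e=(b,bs)$ has $d_2(e)>n$. Let $v$ be one of the vectors
\[\alpha_s+\alpha_{z_i},\qquad \alpha_s+\eta_1+\eta_2,\qquad \theta_0+\theta_1+\theta_2+2\sqrt2\alpha_s+\sqrt2\eta_j.\]
These span the radicals of the form on subdiagrams of types $\widetilde A_1$, $\widetilde A_2$ and $\widetilde F_4$, so $v\cdot\alpha_y\leq0$ for all $y\in S$. If $\ell(gy)>\ell(g)$, then $gyv=gv-2(v\cdot\alpha_y)g\alpha_y$ with $g\alpha_y>0$. By induction, all the vectors of the orbit $Wv$ have nonnegative coordinates. Consequently, no vector of $Wv$ is a nonnegative combination of the roots of a single set $\Phi(h)$.

Suppose that $\{h_1,h_2\}$ is admissible for $\alpha_s$ and leaves at most $n$ roots of $\Phi(x)$ uncovered. The first two kinds of $v$ show that the $n$ roots $\alpha_{z_i}$ and $\eta_1+\eta_2$ are uncovered. So all the other roots of $\Phi(x)$ are covered. Neither $\Phi(h_j)$ contains both $\eta_1$ and $\eta_2$, so we can assume that $\eta_j\in\Phi(h_j)$ for $j=1,2$. One of the two sets $\Phi(h_j)$ contains three of the five roots $\theta_1,\ldots,\theta_5$. The group $\langle u_1,\ldots,u_5\rangle$ fixes $\alpha_s$ and $\eta_j$, and induces all the permutations of $\theta_0,\ldots,\theta_5$. Hence a vector in the orbit of the third $v$ is a positive combination of $\alpha_s$, $\eta_j$ and these three roots, all of which lie in~$\Phi(h_j)$. This contradiction shows that $d_2(e)>n$.
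\end{proof}

\end{document}
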